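\documentclass[a4paper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\def\poly{\operatorname{poly}}

\title{An Elementary Construction of Exact Distance Oracles\\ for Vertex-Labeled Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a graph whose vertices carry labels, a vertex-labeled distance oracle reports the distance from a given vertex to the closest vertex with a given label. Evald, Fredslund-Hansen and Wulff-Nilsen showed that, in undirected planar graphs with non-negative weights, any exact distance oracle with space $s(n)$ and query time $q(n)$ yields an exact vertex-labeled oracle with space $s(n)+O(n\log^2 n)$ and query time $O(q(n)\log n+\log^3 n)$. We give an elementary proof with the same bounds. It represents the distances from a vertex to a face as a string, and performs point location by comparing such strings lexicographically. This removes the need for dynamic trees, persistence, dual Voronoi diagrams and unique shortest paths. The only result used without proof, apart from basic plane topology, is the shortest path separator lemma of Lipton and Tarjan.
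\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{distance oracle} stores a graph compactly and answers queries for the distance between two vertices. Often the destination of a query is a kind of place, such as any charging station in a road network. This is modeled by giving every vertex a label. A \emph{vertex-labeled distance oracle} receives a vertex $u$ and a label $\lambda$, and returns the distance from $u$ to the set of vertices labeled $\lambda$.

When all labels are distinct this is the ordinary problem, so the labeled problem is at least as hard. Evald, Fredslund-Hansen and Wulff-Nilsen~\cite{EFW21} proved that in undirected planar graphs it is harder by at most polylogarithmic factors. Their reduction splits the graph along shortest paths and, for each path and label, performs point location in a Voronoi diagram. The point location step combines several substantial tools. It uses the multiple-source shortest paths (MSSP) structure of Klein~\cite{Klein05}, implemented with persistent top trees and extended to report whether one shortest path turns left or right of another. It also uses the theorem that the dual of the Voronoi diagram is a ternary tree~\cite{GMWW18}, together with a centroid decomposition of that tree. These tools in turn assume a triangulated graph with unique shortest paths.

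We show that all of this can be replaced by a parity argument and a few applications of one observation: the vertices of a face that prefer $x$ to $y$ by a given margin are consecutive on the face.

\subsection{Related work on vertex-labeled distance oracles}

Approximate vertex-labeled oracles for general graphs were introduced by Hermelin, Levy, Weimann and Yuster~\cite{HLWY11}; see Chechik~\cite{Chechik12} and Neiman and Spector~\cite{NS26} for later results. For planar graphs, $(1+\epsilon)$-approximate oracles of near-linear size are due to Li, Ma and Ning~\cite{LMN13} and to Mozes and Skop~\cite{MS18}. For the exact result, we know of no proof other than that of~\cite{EFW21}.

Voronoi diagrams entered the study of planar distances through the work of Cabello~\cite{Cabello19}. Point location in them underlies the exact vertex-to-vertex oracles of~\cite{CDW17,GMWW18,LP21}.

\subsection{Our contributions}

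We give a new proof of the following theorem.

\begin{theorem}[\cite{EFW21}]\label{thm:main}
Suppose that undirected $n$-vertex planar graphs with non-negative edge weights have exact distance oracles with space $s(n)$, query time $q(n)$ and preprocessing time $t(n)$. Then they have exact vertex-labeled distance oracles with space $s(n)+O(n\log^2 n)$, query time $O(q(n)\log n+\log^3 n)$ and preprocessing time $t(n)+\poly(n)$.
\end{theorem}

Long and Pettie~\cite{LP21} construct, in polynomial time, exact planar distance oracles with $n^{1+o(1)}$ space and $\log^{2+o(1)}n$ query time, and with $n\log^{2+o(1)}n$ space and $n^{o(1)}$ query time. Writing $\tilde O$ to hide polylogarithmic factors, we recover the following.

\begin{corollary}[\cite{EFW21}]
For the same graphs, an exact vertex-labeled distance oracle can be built in polynomial time with either $n^{1+o(1)}$ space and $\tilde O(1)$ query time, or $\tilde O(n)$ space and $n^{o(1)}$ query time.
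\end{corollary}

The simplification comes from two changes.
\begin{enumerate}
\item \emph{Strings replace shortest path trees.} For each vertex we store the differences between its distances to consecutive vertices of a face. Each string is kept in a static binary tree, and equal subtrees are shared. A prefix sum gives a distance, and a lexicographic comparison does the work of a left/right test.
\item \emph{A parity argument replaces the dual Voronoi diagram.} For any division of the face into three arcs, we can add an auxiliary vertex that has a closest site in each arc. Comparing the query vertex with it discards a constant fraction of the candidates. The auxiliary vertex is not stored, since only its place in the lexicographic order matters.
\end{enumerate}

\paragraph*{Borrowed ideas}
The plan of recursing on shortest path separators, making an incision along each path and counting alternations of the nearest labeled vertex is that of~\cite{EFW21}. We use the separator recursion in the style of Thorup~\cite{Thorup04}. Choosing the closest of three sites and then deciding on a side is the point location scheme of~\cite{GMWW18}, and the parity argument is the usual proof of Sperner's lemma~\cite{Sperner28}.

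The difference strings are the \emph{patterns} of Li and Parter~\cite{LP19}. Lemma~\ref{lem:arc} is a form of their forbidden alternation; Zheng and Prigan~\cite{ZP26} give a weighted version in terms of pseudolines. Mozes, Wallheimer and Weimann~\cite{MWW22} store patterns of unweighted graphs in persistent prefix-sum trees, and giving equal substrings a common name goes back to~\cite{KMR72}. Our count of distinct substrings adapts Klein's observation that an edge serves consecutive sources~\cite{Klein05}, and the charging argument of Das, Kipouridis, Probst Gutenberg and Wulff-Nilsen~\cite{DKPW22}. We prove what we need from all of these works. The part we believe to be new is the lexicographic test of Lemma~\ref{lem:test} and the resulting point location structure.

\medskip
Section~\ref{sec:prelim} fixes notation and gives two facts about planar graphs. Section~\ref{sec:oracle} derives Theorem~\ref{thm:main} from a lemma about a single shortest path, and Section~\ref{sec:location} proves that lemma.

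\section{Preliminaries}\label{sec:prelim}

The input is a planar graph $G=(V,E,\omega)$ with $n$ vertices and a labeling $l:V\to L$. We write $d_H(u,v)$ for distance in a graph $H$, and $d_H(u,S)=\min_{v\in S}d_H(u,v)$. As usual, a label or a number such as a distance occupies $O(1)$ words, and arithmetic and comparisons are exact and take constant time.

\subsection{Planar graphs and embeddings}

A \emph{plane graph} is a planar graph with a fixed embedding. We may assume that $G$ is a simple plane graph. We do not triangulate it, and shortest paths need not be unique.

\paragraph*{Assumptions about the input}
It is convenient to have positive weights. Choose $\gamma>0$ no larger than any positive difference between two finite distances in $G$, and let $G^+$ be $G$ with $\gamma/n$ added to every edge weight. Every finite distance grows by less than $\gamma$. Hence a vertex of a set $S$ that is nearest to $u$ in $G^+$ is also nearest to $u$ in $G$. We will look for such a vertex in $G^+$ and measure its distance in $G$.

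\subsection{Distances to a face}

Let $K$ be a connected plane graph with non-negative weights and a face bounded by a simple cycle $p_0,\dots,p_{m-1}$. The indices, taken modulo $m$, are called \emph{positions}. An \emph{arc} is a set of cyclically consecutive positions, possibly none or all of them. We write $[a,b]$ for the arc that runs forward from $a$ to $b$. For vertices $x,y$ of $K$, let
\[
\varphi_{x,y}(i)=d_K(x,p_i)-d_K(y,p_i).
\]

\begin{lemma}\label{lem:arc}
For every real $\tau$, the positions $i$ with $\varphi_{x,y}(i)<\tau$ form an arc. The same holds with $\le$, $>$ or $\ge$ in place of $<$.
\end{lemma}
\begin{proof}
Let $X$ be the set of vertices $v$ with $d_K(x,v)-d_K(y,v)<\tau$, and let $Y$ be its complement. By the triangle inequality, this difference does not increase as $v$ moves toward $x$ along a shortest path, and does not decrease as $v$ moves toward $y$. So each of $X$ and $Y$ is empty or induces a connected subgraph. By the Jordan curve theorem, four vertices in cyclic order on the face cannot belong alternately to two disjoint connected subgraphs. This proves the first claim. The others follow by increasing $\tau$ slightly and by taking complements.
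\end{proof}

\subsection{Separators and decompositions}

We use the fundamental cycle separator of Lipton and Tarjan in the following standard form.

\begin{lemma}[{\cite[proof of Lemma 2]{LT79}}]\label{lem:sep}
Given a connected planar graph $H$ and a rooted spanning tree $T$ of $H$, one can find in polynomial time two paths of $T$ starting at the root such that, after their vertices are deleted, every component has at most $\frac23|V(H)|$ vertices.
\end{lemma}

We decompose $G^+$ into \emph{pieces}. The pieces of level $0$ are its components. For each piece $H$ with at least two vertices, apply Lemma~\ref{lem:sep} to a shortest path tree of $H$. This gives two shortest paths of $H$, its \emph{separator paths}. By extending them in the tree if necessary, we may assume that each has at least one edge. The components left after deleting their vertices from $H$ are pieces of the next level. There are $O(\log n)$ levels, and the pieces of one level are vertex-disjoint.

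\section{The vertex-labeled distance oracle}\label{sec:oracle}

The oracle rests on the next lemma, which is proved in Section~\ref{sec:location}.

\begin{lemma}\label{lem:path}
Let $H$ be a connected, simple, vertex-labeled plane graph with $k$ vertices and positive weights. Let $P$ be a shortest path of $H$ with at least one edge. In polynomial time we can build a structure $O_{H,P}$ of size $O(k\log k)$ with the following property. Given a vertex $u$ and a label $\lambda$, it returns in $O(\log^2 k)$ time at most four vertices from the set $S$ of vertices of $H$ labeled $\lambda$. If some shortest path from $u$ to $S$ meets $P$, then one of the returned vertices $v$ satisfies $d_H(u,v)=d_H(u,S)$.
\end{lemma}

\subsection{Preprocessing}

Build the assumed distance oracle $D$ for $G$, and build $O_{H,P}$ for every piece $H$ and each of its separator paths $P$. Every vertex stores its label and the list of pieces containing it, with a pointer to its record in each. This takes $t(n)+\poly(n)$ time.

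\paragraph*{Space complexity}
The pieces of a level are disjoint, so their structures have total size $O(n\log n)$. Adding up the levels and $D$ gives $s(n)+O(n\log^2 n)$.

\subsection{Query}

Algorithm~\ref{alg:query} collects candidates from all pieces containing $u$ and evaluates them with $D$.

\begin{algorithm}[ht]
\caption{Answering the query $(u,\lambda)$.}\label{alg:query}
\begin{algorithmic}[1]
\If{$l(u)=\lambda$} \Return $0$ \EndIf
\State $C\gets\emptyset$
\For{each piece $H$ containing $u$ and each separator path $P$ of $H$}
\State $C\gets C\cup O_{H,P}(u,\lambda)$
\EndFor
\State \Return $\min\{D(u,v): v\in C\}$, or $\infty$ if $C=\emptyset$
\end{algorithmic}
\end{algorithm}

\paragraph*{Correctness}
Every candidate has label $\lambda$, so the answer is never too small. Suppose that $l(u)\ne\lambda$ and that a vertex labeled $\lambda$ is reachable from $u$. Let $Q$ be a shortest path in $G^+$ from $u$ to the set of such vertices, and let $H$ be the deepest piece containing $Q$. Then $H$ has at least two vertices. Moreover $Q$ meets a separator path $P$ of $H$, since otherwise it would lie in a piece of the next level. By Lemma~\ref{lem:path}, $O_{H,P}$ returns a vertex $v$ for which $d_H(u,v)$ is the length of $Q$. Thus $v$ is a nearest vertex labeled $\lambda$ in $G^+$, and hence in $G$.

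\paragraph*{Time complexity}
There are $O(\log n)$ pieces containing $u$. Each costs $O(\log^2 n)$ time and at most eight calls to $D$. The total is $O(q(n)\log n+\log^3 n)$, so Theorem~\ref{thm:main} follows from Lemma~\ref{lem:path}.

\section{The point location data structure}\label{sec:location}

Fix $H$ and $P$ as in Lemma~\ref{lem:path}. Make an incision along $P$: duplicate its edges and inner vertices, and attach every other edge to the copy on its own side. The result is a connected plane graph $K$ with $O(k)$ vertices and edges. It has a new face $f$, bounded by a simple cycle $p_0,\dots,p_{m-1}$ in which $p_i$ and $p_{-i}$ are the copies of one vertex of $P$. (If $P$ is a single edge, the cycle consists of two parallel edges.)

From now on $d$ means $d_K$, and $\bar x$ is the vertex of $H$ of which $x$ is a copy. For all vertices $x,y$ of $K$ and all positions $i$,
\begin{equation}\label{eq:cut}
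d_H(\bar x,\bar y)\le d(x,y)
\qquad\text{and}\qquad
d_H(\bar x,\bar p_i)=\min\{d(x,p_i),\,d(x,p_{-i})\}.
\end{equation}
The inequality holds because every walk in $K$ projects to a walk of the same length in $H$. For the equality, recall that $P$ is a shortest path. So some shortest path from $\bar x$ to $\bar p_i$ follows $P$ from the moment it first meets $P$. This path lifts to a path from $x$ in $K$ that stays on the side of the incision where it arrives.

\subsection{Distance patterns}

Let $N$ be the power of two with $2m\le N<4m$. We record $N$ steps around the face, so that a full turn is available from every starting position.

\begin{definition}
The \emph{pattern} of a vertex $x$ is the string $\delta_x(0),\dots,\delta_x(N-1)$, where $\delta_x(j)=d(x,p_{j+1})-d(x,p_j)$. For $0\le i<m$, we write $x\prec_i y$ if $\delta_x(i),\dots,\delta_x(N-1)$ is lexicographically strictly smaller than $\delta_y(i),\dots,\delta_y(N-1)$.
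\end{definition}

Since $\delta_x(j)-\delta_y(j)=\varphi_{x,y}(j+1)-\varphi_{x,y}(j)$, we have $x\prec_i y$ exactly when $\varphi_{x,y}$ is not constant and its first change, moving forward from $i$, is a decrease.

\begin{lemma}\label{lem:patterns}
In polynomial time we can build a structure of size $O(k\log k)$ that, given vertices $x,y$ of $K$ and a position $i$, computes $d(x,p_i)$ and decides whether $x\prec_i y$ in $O(\log k)$ time.
\end{lemma}
\begin{proof}
Halve $\{0,\dots,N-1\}$ recursively into \emph{blocks}. For each block $I$, create one node for each \emph{distinct} string that occurs as the restriction of a pattern to $I$. The node stores the sum of the string and, if $|I|>1$, pointers to the nodes of its two halves. Every vertex $x$ stores $d(x,p_0)$ and a pointer to the node of its whole pattern. All of this is easily built from a table of distances.

A prefix or suffix of a pattern consists of $O(\log k)$ blocks, whose nodes are found in one descent. Adding the sums over a prefix to $d(x,p_0)$ gives $d(x,p_i)$. To compare two suffixes, find their first block on which the two nodes differ; if there is none, they are equal. Descend from these two nodes, going to the left halves if those are different nodes and to the right halves otherwise. This ends at the first mismatch after $O(\log k)$ steps.

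It remains to count the nodes. Call an oriented edge $xy$ \emph{tight} at $j$ if $d(x,p_j)=\omega(xy)+d(y,p_j)$, or equivalently $\varphi_{x,y}(j)\ge\omega(xy)$. Say that it \emph{switches} at $j$ if it is tight at exactly one of $j$ and $j+1$. By Lemma~\ref{lem:arc} it switches at most twice per turn, and so at most eight times in $\{0,\dots,N-1\}$.

Consider a block $I$ with first index $j$, and follow a shortest path from any vertex $u$ to $p_j$. All its edges are tight at $j$. If such an edge $xy$ does not switch in $I$, it stays tight, and so $\delta_x$ and $\delta_y$ agree on $I$. Therefore $\delta_u$ agrees on $I$ with the pattern of $p_j$ or of the tail of an edge that switches in $I$. The number of nodes for $I$ is thus at most one more than the number of oriented edges that switch in $I$. The blocks of one length have at most $N+16|E(K)|=O(k)$ nodes in total, and there are $O(\log k)$ lengths.
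\end{proof}

This structure is shared by all labels.

\subsection{Label sequences}

Fix a label occurring in $H$. Let $S$ be the set of vertices of $H$ with this label, and let $S'$ be the set of their copies in $K$. Let $c(i)$ be the vertex of $S'$ nearest to $p_i$ in $K$, with ties broken by a fixed order on $S'$. A \emph{run} is a maximal arc on which the pair $(c(i),c(-i))$ is constant. The \emph{candidates} of the run are the two vertices of $S$ of which $c(i)$ and $c(-i)$ are copies.

\begin{lemma}\label{lem:runs}
There are $O(|S|)$ runs. For each position $i$, some candidate $v$ of the run containing $i$ satisfies $d_H(\bar p_i,v)=d_H(\bar p_i,S)$.
\end{lemma}
\begin{proof}
The second claim is immediate from~\eqref{eq:cut}. For the first, let $x\ne y$ be in $S'$. By Lemma~\ref{lem:arc}, the positions that prefer $x$ to $y$ form an arc, so $c(0),\dots,c(m-1)$ has no subsequence $x,y,x,y$. Consequently, whenever $c(i)\ne c(i+1)$ in this sequence, either $i$ is the last occurrence of $c(i)$ or $i+1$ is the first occurrence of $c(i+1)$. Hence $c(i)$ changes at most $2|S'|+1$ times around the cycle, and so does $c(-i)$.
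\end{proof}

Next we define the point location problem. Let $h(i)=d_H(\bar p_i,S)$. Sort the positions by non-increasing $h$, and let $\rho(i)\in\{1,\dots,m\}$ be the rank of $i$. Choose $\varepsilon>0$ such that $\varepsilon m$ is smaller than every positive difference between two numbers of the form $h(i)+d(x,p_i)$.\footnote{For integer weights, both this perturbation and the passage to $G^+$ can be done with integers after scaling by $\poly(n)$.} Put
\[
w(i)=h(i)+\varepsilon\rho(i),\qquad F_x(i)=w(i)+d(x,p_i).
\]
For a fixed vertex $x$ of $K$, the values $F_x(i)$ are distinct. They order the positions by $h(i)+d(x,p_i)$, with ties broken by $\rho$. The \emph{site} $\sigma(x)$ of $x$ is the position that minimizes $F_x$.

Each vertex of the face is its own site:
\begin{equation}\label{eq:own}
\sigma(p_i)=i.
\end{equation}
Indeed, for $j\ne i$ we have $h(j)+d(p_i,p_j)\ge h(i)$ by~\eqref{eq:cut}. In case of equality, $h(j)<h(i)$ because weights are positive, and so $\rho(j)>\rho(i)$.

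Our goal is to find, given $u$, the run that contains $\sigma(u)$. It is enough to narrow it down to two runs.

\subsection{A three-way test}

The following lemma provides one step of the search. Subscripts $j$ are taken modulo $3$.

\begin{lemma}\label{lem:test}
Let $A_1,A_2,A_3$ be non-empty arcs, in cyclic order, that partition the positions. In polynomial time we can choose positions $a_j\in A_j$ and store $O(1)$ words such that the following holds. Given any vertex $u$ of $K$, we can use Lemma~\ref{lem:patterns} to find in $O(\log k)$ time an index $j$ with $\sigma(u)\in[a_j,a_{j+1}]$.
\end{lemma}
\begin{proof}
\emph{Choosing the positions.} Give a vertex $x$ color $j$ if $\sigma(x)\in A_j$. For each face, count the steps of its boundary walk that join colors $1$ and $2$. The counts have an even sum, because every edge has two sides. By~\eqref{eq:own}, the count of $f$ is one. So some face $g\ne f$ has an odd count. A closed walk that misses one of the three colors has an even count, so $g$ has vertices $x_1,x_2,x_3$ of colors $1,2,3$. Let $a_j=\sigma(x_j)$.

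Place a new vertex $z$ inside $g$, and join it to each $x_j$ by an edge of weight $B-F_{x_j}(a_j)$. Here $B$ is so large that each new weight exceeds the total weight of $K$. The graph remains plane, $f$ remains a face, and the distances between old vertices do not change. So we may extend $d$, $F$, $\varphi$ and $\prec_i$ to $z$, and Lemma~\ref{lem:arc} still applies. For every position $i$,
\begin{equation}\label{eq:z}
F_z(i)=B+\min_j\bigl(F_{x_j}(i)-F_{x_j}(a_j)\bigr)\ge B,
\quad\text{with equality at } a_1,a_2,a_3 .
\end{equation}

\emph{The test.} Given $u$, let $j$ minimize $F_u(a_j)$. Answer $[a_j,a_{j+1}]$ if $u\prec_{a_j}z$, and $[a_{j-1},a_j]$ otherwise.

Let $o=\sigma(u)$. If $o=a_j$, both answers are correct, so assume $o\ne a_j$. Write $\varphi=\varphi_{u,z}=F_u-F_z$. The values of $F_u$ are distinct, so~\eqref{eq:z} gives
\[
\varphi(o)<\varphi(a_j)<\min\{\varphi(a_{j-1}),\varphi(a_{j+1})\}.
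\]
By Lemma~\ref{lem:arc}, the set $\{\varphi\le\varphi(a_j)\}$ is an arc. It contains $a_j$ and $o$, but neither $a_{j-1}$ nor $a_{j+1}$. This leaves two cases.
\begin{itemize}
\item $o\in[a_j,a_{j+1}]$. Then this arc contains $[a_j,o]$. As $\varphi(o)<\varphi(a_j)$, the first change of $\varphi$ after $a_j$ is a decrease, and $u\prec_{a_j}z$.
\item $o\in[a_{j-1},a_j]$. The arc $\{\varphi\ge\varphi(a_j)\}$ contains $a_j$ and $a_{j+1}$ but not $o$, so it contains $[a_j,a_{j+1}]$. As $\varphi(a_{j+1})>\varphi(a_j)$, the first change of $\varphi$ after $a_j$ is an increase, and $z\prec_{a_j}u$.
\end{itemize}
In both cases the answer is correct.

\emph{Removing $z$.} Among the vertices $y$ of $K$ for which $y\prec_{a_j}z$ fails, let $y_j$ be a smallest one under $\prec_{a_j}$, or \textsc{nil} if there is none. For every vertex $u$ of $K$, we have $u\prec_{a_j}z$ if and only if $y_j=\textsc{nil}$ or $u\prec_{a_j}y_j$. We therefore store only $a_j$, $w(a_j)$ and $y_j$ for $j=1,2,3$. The test takes three distance queries and at most one comparison from Lemma~\ref{lem:patterns}.
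\end{proof}

\subsection{Preprocessing}

The structure $O_{H,P}$ consists of the structure of Lemma~\ref{lem:patterns}, a pointer from each vertex of $H$ to one of its copies in $K$, and one search tree for each label occurring in $H$. The roots of the trees are kept in an array sorted by label.

The tree of a label is defined recursively. Each node is associated with a set $X$ of runs, which is not stored, and the root is associated with all runs. Let $r=|X|$. If $r\le2$, the node is a leaf and stores the candidates of its runs. Otherwise, partition the positions into three arcs $A_1,A_2,A_3$, each a union of runs and each containing at least $\lfloor r/3\rfloor$ members of $X$. Store the test of Lemma~\ref{lem:test} for these arcs, and create three children with the sets
\[
X_j=\{R\in X: R\cap[a_j,a_{j+1}]\ne\emptyset\},\qquad j=1,2,3.
\]
Since $[a_j,a_{j+1}]$ avoids $A_{j+2}$, we have $|X_j|\le r-\lfloor r/3\rfloor\le 4r/5$. The tree therefore has depth $O(\log k)$.

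\paragraph*{Space complexity}
We claim that the subtree of a node with $r\ge3$ runs has at most $r-2$ inner nodes. Suppose that $e$ of its children are inner nodes; the case $e=0$ is clear. Each child has at most $r-1$ runs. Two children share at most one run, namely the one containing the common endpoint of their arcs. So for $e=1,2,3$ the inner children have at most $r-1$, $r+1$, $r+3$ runs in total, that is, at most $r+2e-3$. By induction, the subtree has at most $1+(r+2e-3)-2e=r-2$ inner nodes.

By Lemma~\ref{lem:runs}, the tree of a label thus has size $O(|S|)$. The sets $S$ of different labels are disjoint, so all trees together have size $O(k)$. With Lemma~\ref{lem:patterns} the total is $O(k\log k)$, and the whole construction takes polynomial time.

\subsection{Handling a point location query}

Given a vertex and a label $\lambda$, let $u$ be the stored copy of the vertex in $K$. Find the tree of $\lambda$ by binary search, and return the empty set if there is none. Otherwise descend from the root. At each inner node, run its test on $u$ and move to child $j$ if the answer is $[a_j,a_{j+1}]$. Return the at most four candidates stored at the leaf.

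\paragraph*{Correctness}
Let $o=\sigma(u)$. By Lemma~\ref{lem:test}, the run containing $o$ belongs to the set of every visited node. By Lemma~\ref{lem:runs}, we therefore return a vertex $v\in S$ with $d_H(\bar p_o,v)=h(o)$.

Suppose that a shortest path from $\bar u$ to $S$ passes through the vertex $\bar p_i$ of $P$. By~\eqref{eq:cut}, replacing $i$ by $-i$ if necessary, $d(u,p_i)=d_H(\bar u,\bar p_i)$. Since $o$ minimizes $d(u,p_j)+h(j)$ over all positions $j$,
\[
d_H(\bar u,v)\;\le\; d(u,p_o)+h(o)\;\le\; d(u,p_i)+h(i)\;=\;d_H(\bar u,S).
\]
Hence $v$ is a vertex of $S$ nearest to $\bar u$.

\paragraph*{Time complexity}
The descent runs $O(\log k)$ tests, each in $O(\log k)$ time. This completes the proof of Lemma~\ref{lem:path}, and with it the proof of Theorem~\ref{thm:main}.\qed

\end{document}
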